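# Semisimple quantum cohomology from torus actions, and Dubrovin's conjecture for hyperplane sections of (co)adjoint varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a smooth projective variety with a torus action has generically semisimple big quantum cohomology if and only if its fixed locus does. We prove that the big quantum cohomology of every smooth hyperplane section of an adjoint or coadjoint variety is convergent and generically semisimple, which settles a conjecture of Benedetti and Perrin. For all non-simply-laced groups we also construct full exceptional collections on these sections, proving Dubrovin's conjecture for them.

## 1. Introduction

We work over $\mathbb C$ and write $\mathrm{BQH}$ for big quantum cohomology. By *Dubrovin's conjecture* we mean its qualitative part [Du]: a Fano manifold has generically semisimple $\mathrm{BQH}$ if and only if its derived category has a full exceptional collection.

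Let $G$ be a simple group of rank at least 2. Let $V$ be the irreducible representation whose highest weight is the highest root, or the highest short root. The closed orbit in $\mathbb P(V)$ is the *adjoint*, respectively *coadjoint*, variety. Let $Y$ be a smooth hyperplane section of it.

### Previous results

Benedetti and Perrin conjectured that $\mathrm{BQH}(Y)$ is always generically semisimple [BP, Conjecture 1.10(1)]. This was known for quadrics, in type $A$, and for adjoint varieties of non-simply-laced groups [BP]. In the other cases the small quantum cohomology is not semisimple [BP, BGL+].

Benedetti, Billi and Perrin [BBP] proved one further case, $Y\subset\mathrm{IGr}(2,6)$, and deduced Dubrovin's conjecture for it from work of Kuznetsov. In types $D$ and $E$ they reduced the problem to the ambient part of the cohomology. The conjecture remained open for sections of
$$\mathrm{IGr}(2,2n)\ (n\ge4),\quad F_4/P_4,\quad \mathrm{OGr}(2,2n)\ (n\geq 4),\quad E_6/P_2,\quad E_7/P_1,\quad E_8/P_8 .$$

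The (co)adjoint varieties themselves were treated by Perrin and Smirnov [PS]. Li, Liu, Yu and Zhang [LLYZ] recently proved convergence and generic semisimplicity for all $G/P$, the latter by mirror symmetry. The behaviour of $\mathrm{BQH}$ under projective bundles and blowups was determined by Iritani–Koto [IK] and Iritani [Ir2].

### New results

For a smooth projective variety $X$, let $\delta(X)\ge0$ be the dimension of the nilradical of the generic fibre of its even big quantum cohomology. Thus $\mathrm{BQH}(X)$ is generically semisimple if and only if $H^{\rm odd}(X)=0$ and $\delta(X)=0$. Let $\mathbb L=[\mathbb A^1]\in K_0(\mathrm{Var}_{\mathbb C})$.

**Theorem A.** *Let $X$ be a smooth projective variety.*

1. *If a torus $T$ acts on $X$, then $\delta(X)=\delta(X^T)$. Moreover, $\mathrm{BQH}(X)$ is generically semisimple if and only if the same holds for every component of $X^T$.*
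2. *If $[X]\in\mathbb Z[\mathbb L]$, for example if $X$ is paved by affine spaces, then $\mathrm{BQH}(X)$ is generically semisimple.*

This recovers formal semisimplicity for $G/P$. It also covers all smooth projective spherical varieties and GKM varieties, regular semisimple Hessenberg varieties, Hilbert schemes of points on smooth projective toric surfaces, and $\overline M_{0,n}$.

**Theorem B.** *For every $G$ and every smooth hyperplane section $Y$ of its adjoint or coadjoint variety, $\mathrm{BQH}(Y)$ converges near the large radius limit and is generically semisimple. At a general point, multiplication by the Euler field has simple spectrum.*

**Theorem C.** *If $G$ has type $A_n$, $B_n$, $C_n$, $F_4$ or $G_2$, then every such $Y$ has a full exceptional collection. Hence Dubrovin's conjecture holds for $Y$.*

To my knowledge, the collections are new for sections of $\mathrm{IGr}(2,2n)$ with $n\ge4$, of $\mathrm{OGr}(2,2n+1)$, of $F_4/P_1$ and of $F_4/P_4$. In types $D$ and $E$, Theorem B settles the quantum side of Dubrovin's conjecture, but I do not construct a full exceptional collection. Section 5 also sharpens the monodromy bounds of [BBP] to an equality in all types.

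Theorem A rests on the fact that Iritani's blowup theorem and Bittner's presentation give additive invariants on $K_0(\mathrm{Var}_{\mathbb C})$. This idea is due to Katzarkov, Kontsevich, Pantev and Yu [KKPY, §5.2.6]. Proposition 2.4 is a numerical variant of their "chemical formula" homomorphism, for which we give a direct proof. What appears to be new is its use as a criterion for semisimplicity.

## 2. Proof of Theorem A

### 2.1. The invariant $\delta$

Let $X$ be smooth, connected and projective, and let $\mathrm{NE}(X)\subset H_2(X,\mathbb Q)$ be the monoid of classes of effective curves. For $\tau\in H^{\rm ev}(X,\mathbb C)$, write $\tau_2$ for its component in $H^2$ and $\tau'$ for its component in degrees $\ge4$.

By the string, divisor and dimension axioms, every structure constant of the quantum product $\star_\tau$ on $H^{\rm ev}(X)$ has the form
$$\sum_{d\in \mathrm{NE}(X)}Q^d\,e^{d\cdot\tau_2}\,p_d(\tau'),\qquad\text{with each } p_d \text{ a polynomial}.\tag{1}$$
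Such series form a subring of the domain $\mathbb C[[\mathrm{NE}(X)]][[\tau]]$. The generic fibre is taken over the fraction field of this domain.

In characteristic zero, the nilradical of a finite-dimensional commutative algebra is the kernel of its trace form. Hence
$$\delta(X)=\dim H^{\rm ev}(X)-\nu(X),$$
where $\nu(X)$ is the largest size of a nonzero minor of the matrix $\big(\mathrm{tr}(\phi_i\star\phi_j\star)\big)$, for a basis $(\phi_i)$ of $H^{\rm ev}(X)$. All these minors have the form (1). We extend $\delta$ additively to disjoint unions.

### 2.2. Blowups

Let $\iota:Z\hookrightarrow X$ be smooth, closed and connected, of codimension $r\ge2$, with normal bundle $N$. Let $\varphi:\tilde X\to X$ be the blowup, with exceptional divisor $D$. Put
$$K=\mathbb C[q^{\pm1/(r-1)}],\qquad R=K[[\mathrm{NE}(X)]][[\tilde\tau]],\qquad\tilde\tau\in H^{\rm ev}(\tilde X).$$
Send the Novikov monomials of $\tilde X$ and $Z$ to $R$ by
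$$\tilde Q^{d}\mapsto Q^{\varphi_*d}q^{-D\cdot d},\qquad Q_Z^d\mapsto Q^{\iota_*d}q^{-c_1(N)\cdot d/(r-1)} .$$

**Theorem 2.1 (Iritani).** *There are $\tau\in H^{\rm ev}(X)\otimes R$ and $\varsigma_0,\dots,\varsigma_{r-2}\in H^{\rm ev}(Z)\otimes R$, with values $\tau^\circ,\varsigma_j^\circ$ at $Q=\tilde\tau=0$, such that the following hold.*

1. *The $H^2$-components of $\tau^\circ$ and $\varsigma_j^\circ$ have coefficients in $\mathbb C$. In particular, series of the form (1) can be evaluated at $\tau$ and $\varsigma_j$.*
2. *The change of variables is invertible: the components of $t=\tau-\tau^\circ$ and $s_j=\varsigma_j-\varsigma_j^\circ$ are formal coordinates of $R$ over $K[[\mathrm{NE}(X)]]$.*
3. *There is an isomorphism of $R$-algebras*
$$(H^{\rm ev}(\tilde X)\otimes R,\star_{\tilde\tau})\cong(H^{\rm ev}(X)\otimes R,\star_\tau)\times\prod_{j=0}^{r-2}(H^{\rm ev}(Z)\otimes R,\star_{\varsigma_j}).$$

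This is [Ir2, Theorem 1.1, Corollary 1.2 and Remark 1.3; details in §5], after setting the odd variables to zero and discarding torsion in $H_2$. Iritani's maps are homogeneous for a grading in which $q^{1/(r-1)}$ has degree 2. This gives part 1, and shows that the maps preserve parity and restrict to the even parts.

**Lemma 2.2.** $\delta(\tilde X)=\delta(X)+(r-1)\,\delta(Z)$.

*Proof.* The same formula holds for $\dim H^{\rm ev}$. By part 3 of Theorem 2.1, the ranks of the trace forms over $\mathrm{Frac}(R)$ add up. So it suffices to show that a nonzero minor for $\tilde X$, $X$ or $Z$ remains nonzero in $R$.

For $\tilde X$ this holds because $d\mapsto(\varphi_*d,D\cdot d)$ is injective on $H_2(\tilde X,\mathbb Q)$.

For $Z$, the substitution may identify different Novikov monomials. Let $f$ be a series of the form (1) for $Z$, evaluate it at $\varsigma_j$, and expand the result in the coordinates of part 2. Dropping the index $j$, the coefficient of $Q^\beta$ is
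$$\sum_{\iota_*d=\beta}q^{-c_1(N)\cdot d/(r-1)}\;e^{d\cdot\varsigma^\circ_2}\;e^{d\cdot s_2}\;p_d\big((\varsigma^\circ)'+s'\big).$$
This sum is finite, since an ample class of $X$ is ample on $Z$. The variable $s_2$ ranges over all of $H^2(Z)$, so the series $e^{d\cdot s_2}$ for distinct $d$ are linearly independent over $K[s']$. Hence, if the image of $f$ vanishes, every $p_d$ vanishes.

The same argument applies to $X$, with a single term in the sum. ∎

**Lemma 2.3.** *If $\mathcal V$ is a vector bundle of rank $r\geq 1$ on a smooth projective variety $B$, then $\delta(\mathbb P(\mathcal V))=r\,\delta(B)$.*

*Proof.* This can be read off from [IK], but it also follows from Lemma 2.2. We may assume that $r\ge2$ and that $B$ is connected. Using the zero section, consider
$$Z=B\times\{0\}\ \subset\ W=B\times\mathbb P^1\ \subset\ X=\mathbb P(\mathcal V\oplus\mathcal O)\times\mathbb P^1 .$$
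The blowup of $X$ in the ideal $I_ZI_W$ can be obtained in two ways.

- Blow up $W$, and then the preimage of $Z$. This preimage is $\mathbb P(\mathcal V)$ and has codimension 2.
- Blow up $Z$, which has codimension $r+1$, and then the proper transform of $W$, which is isomorphic to $W$.

Lemma 2.2 gives
$$\delta(X)+(r-1)\delta(W)+\delta(\mathbb P(\mathcal V))=\delta(X)+r\,\delta(B)+(r-1)\delta(W).\qquad∎$$

**Proposition 2.4.** *The invariant $\delta$ extends to a group homomorphism $K_0(\mathrm{Var}_{\mathbb C})\to\mathbb Z$ with $\delta(1)=0$ and $\delta(\mathbb Lx)=\delta(x)$ for all $x$.*

*Proof.* By Bittner [Bi, Theorem 3.1 and Remark 3.2], this group is generated by the smooth projective varieties, subject to the relations $[\emptyset]=0$ and $[\tilde X]-[D]=[X]-[Z]$.

To check the second relation we may blow up one component of $Z$ at a time. Codimensions 0 and 1 are trivial. In codimension $r\ge2$, Lemmas 2.2 and 2.3 give
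$$\delta(\tilde X)-\delta(D)=\delta(X)+(r-1)\delta(Z)-r\,\delta(Z)=\delta(X)-\delta(Z).$$
So $\delta$ extends. Clearly $\delta(\mathrm{pt})=0$. Finally, $\delta(\mathbb L[X])=\delta(X\times\mathbb P^1)-\delta(X)=\delta(X)$ on generators. ∎

*Proof of Theorem A.* (1) Choose a one-parameter subgroup of $T$ with the same fixed locus. By [BB], $X$ is a disjoint union of Zariski locally trivial affine-space bundles over the components $F$ of $X^T$. Thus $[X]=\sum_F\mathbb L^{n_F}[F]$, and $\delta(X)=\sum_F\delta(F)$.

Applying the Hodge–Deligne polynomial to the same identity gives $\dim H^{\rm odd}(X)=\sum_F\dim H^{\rm odd}(F)$. All terms in both sums are nonnegative, which proves the equivalence.

(2) Proposition 2.4 gives $\delta(X)=0$. The Hodge–Deligne polynomial shows that $h^{p,q}(X)=0$ for $p\ne q$, so $H^{\rm odd}(X)=0$. ∎

## 3. Proof of Theorem B

For a Fano manifold, convergence near the large radius limit means the following: there is a constant $\kappa$ such that, in every structure constant, the coefficient of $Q^d\tau^\alpha$ has modulus at most $\kappa^{1+c_1\cdot d+|\alpha|}$.

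The next proof uses equivariant reconstruction as in Iritani [Ir1]. The passage to the non-equivariant limit is the one used for $G/P$ in [LLYZ, §3].

**Proposition 3.1.** *Let $\mathbb C^*$ act on a Fano manifold $Y$ of positive dimension with finitely many fixed points. Suppose that an equivariant line bundle $L$ has pairwise distinct weights at these points. Then $\mathrm{BQH}(Y)$ converges near the large radius limit.*

*Proof.* Choose a homogeneous basis $\phi_0=1,\ \phi_1=c_1^{\mathbb C^*}(L),\ \phi_2,\dots,\phi_{N-1}$ of the free $\mathbb C[\lambda]$-module $H^*_{\mathbb C^*}(Y)$, with coordinates $\tau^i$. Choose integral nef classes $p_a$ forming a basis of $H^2(Y,\mathbb Q)$, and write $Q^d=\prod_a q_a^{p_a\cdot d}$.

Let $C_i$ be the matrix of equivariant quantum multiplication by $\phi_i$. Its entries lie in $\mathbb C[\lambda][[q,\tau]]$, and at $\lambda=0$ they are the ordinary structure constants. We have
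$$C_i\phi_0=\phi_i,\qquad C_iC_j=C_jC_i,\qquad\partial_iC_j=\partial_jC_i .$$

Put $A=C_1$ and fix $\lambda_0$ with $|\lambda_0|=1$. At $(\lambda,q,\tau)=(\lambda_0,0,0)$, localization identifies the algebra with $\mathbb C^N$, and $\phi_1$ has distinct coordinates. So $\phi_0$ is a cyclic vector for $A$ at that point. Since $C_iA^k\phi_0=A^k\phi_i$, we obtain over $\mathbb C[[\lambda-\lambda_0,q,\tau]]$
$$C_i=\Psi_i(A):=(\phi_i,A\phi_i,\dots,A^{N-1}\phi_i)\,(\phi_0,A\phi_0,\dots,A^{N-1}\phi_0)^{-1}.$$
The map $\Psi_i$ is holomorphic near $A(\lambda_0,0,0)$, and
$$\partial_iA=\partial_1\big(\Psi_i(A)\big).\tag{2}$$

Set $\tau^i=0$ for all $i\neq1$. By the divisor axiom and the Fano condition, $A$ becomes a polynomial in $\lambda$, $q$ and $e^{\pm\tau^1}$. Now restore the variables $\tau^i$ one at a time. At each step, (2) is a Cauchy–Kovalevskaya system with holomorphic initial data, so its unique formal solution converges. Hence $A$, and with it every $C_i$, converges near $(\lambda_0,0,0)$.

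By compactness of the unit circle and Cauchy's estimates, there is $\kappa$ such that the coefficient of $Q^d\tau^\alpha$ is bounded by $\kappa^{1+\sum_a p_a\cdot d+|\alpha|}$ on $|\lambda|=1$. This coefficient is a polynomial in $\lambda$, so the maximum principle gives the same bound at $\lambda=0$. Finally, on effective classes $\sum_a p_a\cdot d$ is at most a fixed multiple of $c_1\cdot d$. ∎

*Proof of Theorem B.* Let $X\subset\mathbb P(V)$ be the (co)adjoint variety. Its smooth hyperplane sections are Fano and form a connected family. Gromov–Witten invariants are deformation invariant, so we may take $Y$ general.

By [BP, Theorem 1.2], $Y$ is then stable under a maximal torus $T\subset G$. The set $X^T$ is finite: it consists of the weight lines of $V$ for the Weyl orbit of the highest weight. So Theorem A gives generic semisimplicity.

The weights of $\mathcal O(1)$ at the fixed points are distinct. Proposition 3.1, applied to a general one-parameter subgroup of $T$, gives convergence.

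The discriminant of the trace form is therefore a nonzero holomorphic function. Near a semisimple point, the eigenvalues of the Euler field are local coordinates [Ma, Chapter I, §3]. They are thus pairwise distinct at a general point. ∎

For $Y$ as in this proof one has $Y^T=X^T$ (see [BBP, §2.1]). By deformation invariance of Hodge numbers, every smooth section satisfies
$$h^{p,q}(Y)=0\ \text{ for }p\ne q,\qquad\dim H^*(Y)=\dim H^*(X).\tag{3}$$

## 4. Proof of Theorem C

We write $D(X)$ for the bounded derived category of coherent sheaves and $\mathrm{Hom}^\bullet$ for the graded space of all Ext groups. A set of objects *split-generates* a category if it generates it under shifts, cones and direct summands.

### 4.1. Residual categories of a divisor

Let $X$ be smooth and projective, with $\omega_X=\mathcal O(-m-1)$ and $m\ge1$. Suppose that there is a semiorthogonal decomposition
$$D(X)=\langle\mathcal R_X,\mathcal B,\mathcal B(1),\dots,\mathcal B(m)\rangle,\tag{4}$$
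where $\mathcal B$ is generated by an exceptional collection. Let $i:Y\hookrightarrow X$ be a smooth divisor in $|\mathcal O(1)|$, so that $\omega_Y=\mathcal O(-m)$. There are exact triangles
$$\mathrm{Hom}_X^\bullet(E(1),E')\to\mathrm{Hom}^\bullet_X(E,E')\to\mathrm{Hom}_Y^\bullet(i^*E,i^*E').\tag{5}$$
They show that $i^*$ is fully faithful on $\mathcal B$, whose image we again call $\mathcal B$. They also give a decomposition
$$D(Y)=\langle\mathcal R_Y,\mathcal B,\dots,\mathcal B(m-1)\rangle\qquad\text{with}\quad i^*\mathcal R_X\subset\mathcal R_Y.$$
So it suffices to find a full exceptional collection in $\mathcal R_Y$.

By Serre duality we also have
$$D(Y)=\langle\mathcal B(-m),\dots,\mathcal B(-1),\mathcal R_Y\rangle,$$
$$D(X)=\langle\mathcal B(-m),\dots,\mathcal B(-1),\mathcal R_X,\mathcal B\rangle=\langle\mathcal B(-1),\mathcal R_X,\mathcal B,\dots,\mathcal B(m-1)\rangle.\tag{6}$$
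Let $\pi:D(Y)\to\mathcal R_Y$ be the right adjoint of the inclusion. It kills $\mathcal B(-m),\dots,\mathcal B(-1)$. The Serre functor of $\mathcal R_Y$ is
$$\mathsf S(F)=\pi(F(-m))[\dim Y].$$

Part (a) of the next lemma is a special case of a theorem of Kuznetsov [Ku3], and the first half of the proof follows ideas from [Ku3, KP].

**Lemma 4.1.**

*(a) If $\mathcal R_X=0$ and $2m=\dim Y$, then $\mathsf S(F)\cong F$ for all $F\in\mathcal R_Y$.*

*(b) If $2m\ne\dim Y$ and $h^{p,q}(Y)=0$ for $p\neq q$, then $i^*\mathcal R_X$ split-generates $\mathcal R_Y$.*

*Proof.* The Fourier–Mukai kernel of $i^*i_*$ is $(i\times i)^*\Delta_*\mathcal O_X$. Its cohomology sheaves are $\Delta_*\mathcal O_Y$ in degree $0$ and $\Delta_*\mathcal O_Y(-1)$ in degree $-1$. This gives a morphism of kernels $\eta:\Delta_*\mathcal O_Y\to\Delta_*\mathcal O_Y(-1)[2]$, and triangles
$$i^*i_*F\to F\xrightarrow{\ \eta\ }F(-1)[2].$$
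For $F\in\mathcal R_Y$, apply $\pi$ to the composite $F\to F(-1)[2]\to\dots\to F(-m)[2m]$. We get a morphism
$$\theta_F:F\to\mathsf S(F)[2m-\dim Y].$$
Its cone is an iterated extension of shifts of the objects $\pi i^*i_*F(-j)$, for $0\le j\le m-1$.

For these $j$ we have $\mathrm{Hom}^\bullet_X(\mathcal B,i_*F(-j))=\mathrm{Hom}_Y^\bullet(\mathcal B(j),F)=0$. By (6), the object $i_*F(-j)$ lies in $\langle\mathcal B(-m),\dots,\mathcal B(-1),\mathcal R_X\rangle$. Therefore the cone of $\theta_F$ lies in the triangulated category generated by $i^*\mathcal R_X$. This proves (a).

The composite $F\to F(-m)[2m]$ is induced by a morphism of kernels. By the Hochschild–Kostant–Rosenberg isomorphism, this morphism lies in
$$\mathrm{Hom}(\Delta_*\mathcal O_Y,\Delta_*\omega_Y[2m])\cong\bigoplus_pH^{2m-p}(Y,\Omega_Y^{\dim Y-p}).$$
Under the hypotheses of (b) this group is zero. So $\theta_F=0$, and $F[1]$ is a direct summand of the cone of $\theta_F$. ∎

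### 4.2. Coadjoint varieties of types $C_n$ and $F_4$

For the following varieties there is a decomposition (4) in which $\mathcal B$ is generated by $k-1$ exceptional bundles and $\mathcal R_X$ is the derived category of the quiver $A_{k-1}$.

| $X$ | $m$ | $\dim Y$ | $k$ | References |
|---|---|---|---|---|
| $\mathrm{IGr}(2,2n)$, $n\ge3$ | $2n-2$ | $4n-6$ | $n$ | [Ku2, Theorem 5.1], [CMMPS, Theorems 9.5, 9.6] |
| $F_4/P_4$ | $10$ | $14$ | $3$ | [BKS, Theorems 1.1, 1.4] |

For $M\in\mathcal R_X$, let $\Phi(M)\in\mathcal R_X$ be the left mutation of $M(1)$ through $\mathcal B$. Thus there is a morphism $M(1)\to\Phi(M)$ with cone in $\mathcal B$.

These varieties are hyperplane sections of $\mathrm{Gr}(2,2n)$ and of the Cayley plane. By [BKS, Theorem 2.6 and Remark 2.7], in both cases
$$\Phi\cong\tau_{\rm AR}[2],$$
where $\tau_{\rm AR}$ is the Auslander–Reiten translation.

**Proposition 4.2.** *In both cases, $\mathcal R_Y$ has a full exceptional collection of length $2k-2$.*

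*Proof.* **Step 1: Ext groups.** Orient the quiver linearly. Define $M_a\in\mathcal R_X$ for $a\in\mathbb Z$ so that $M_{a+1}=\tau_{\rm AR}M_a$ and $M_0,\dots,M_{k-2}$ are the simple modules. Then $M_{a+k}\cong M_a[-2]$. For $0\le j\le k-1$, the space $\mathrm{Hom}^\bullet(M_a,M_{a+j})$ is $\mathbb C$ if $j=0$, is $\mathbb C[-1]$ if $j=1$, and is zero otherwise.

Put $P_a=i^*M_a$. Since $\mathrm{Hom}^\bullet(\mathcal B,\mathcal R_X)=0$, we have
$$\mathrm{Hom}^\bullet(M_a(1),M_b)=\mathrm{Hom}^\bullet(\Phi M_a,M_b)=\mathrm{Hom}^\bullet(M_{a+1},M_b)[-2].$$
The triangle (5) therefore gives
$$\mathrm{Hom}^\bullet(P_a,P_{a+j})\cong\Lambda^j(\mathbb C^2)[-j]\quad(0\le j\le k-1),\qquad P_{a+k}\cong P_a[-2].\tag{7}$$

**Step 2: compositions.** Iterating the definition of $\Phi$ gives a morphism $M\to(\Phi^mM)(-m)$ with cone in $\langle\mathcal B(-m),\dots,\mathcal B(-1)\rangle$. Hence $\mathsf S(i^*\Phi^mM)\cong i^*M[\dim Y]$, and so
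$$\mathsf S(P_a)\cong P_{a-m}[\dim Y-2m]\cong P_{a+2}[2].$$
The last isomorphism uses (7) and the table. In type $C_n$ we have $m+2=2k$ and $\dim Y-2m=-2$. In type $F_4$ we have $m+2=4k$ and $\dim Y-2m=-6$.

By Serre duality, the composition
$$\mathrm{Ext}^1(P_{a+1},P_{a+2})\otimes\mathrm{Ext}^1(P_a,P_{a+1})\to\mathrm{Ext}^2(P_a,P_{a+2})\cong\mathbb C$$
is a perfect pairing. Choosing bases inductively, we may assume that compositions of morphisms with increasing indices in $[0,k-2]$ are given by the wedge product in (7).

**Step 3: a generator.** By (7), $(P_1,\dots,P_{k-2})$ is an exceptional collection. Write
$$\mathcal R_Y=\langle\mathcal K,P_1,\dots,P_{k-2}\rangle,$$
and let $F\in\mathcal K$ be the left mutation of $P_0$ through this collection. By (3) and Lemma 4.1(b), the objects $P_0,\dots,P_{k-2}$ split-generate $\mathcal R_Y$. So $F$ split-generates $\mathcal K$.

We have $\mathrm{Hom}^\bullet(F,F)=\mathrm{Hom}^\bullet(P_0,F)$. Writing $F$ as an iterated cone gives the standard spectral sequence converging to this space. Its first page is
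$$\mathrm{Hom}^\bullet(P_0,P_0)\ \oplus\bigoplus_{\substack{p\ge1\\ 0<a_1<\dots<a_p\le k-2}}\mathrm{Hom}^\bullet(P_{a_p},P_0)\otimes\mathrm{Hom}^\bullet(P_{a_{p-1}},P_{a_p})\otimes\dots\otimes\mathrm{Hom}^\bullet(P_0,P_{a_1})\,[p],$$
with the bar differential.

By (7), $\mathrm{Hom}^\bullet(P_{a_p},P_0)$ vanishes unless $a_p=k-2$, in which case it is $\mathbb C$ in degree 0. So the terms with $p\ge1$ form the weight $k-2$ part of the reduced bar complex of the exterior algebra $\Lambda(\mathbb C^2)$. The $p$-th term lies in degree $k-2-p$. In particular, the differential from $p=1$ to $\mathrm{Hom}^\bullet(P_0,P_0)=\mathbb C$ is zero for degree reasons.

The exterior algebra is Koszul. So the homology of this part of the bar complex is concentrated at $p=k-2$, where it has dimension $\dim S^{k-2}\mathbb C^2=k-1$. The second page is therefore concentrated in total degree 0. We conclude that $\mathrm{Hom}^\bullet(F,F)$ is an algebra $A$ of dimension $k$, placed in degree 0. By derived Morita theory, $\mathcal K\simeq\mathrm{Perf}(A)$.

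**Step 4: the algebra $A$.** Hochschild homology is additive under semiorthogonal decompositions. By (3) and (4), $HH_\bullet(Y)$ is concentrated in degree 0 and has dimension $(m+2)(k-1)$. The complement of $\mathcal K$ in $D(Y)$ is generated by $m(k-1)+(k-2)$ exceptional objects. Hence $HH_\bullet(A)$ is concentrated in degree 0 and has dimension $k$.

Since $HH_0(A)=A/[A,A]$ and $\dim A=k$, the algebra $A$ is commutative. Then $\Omega^1_A=HH_1(A)=0$, so $A\cong\mathbb C^k$. Thus $\mathcal K$ is generated by $k$ mutually orthogonal exceptional objects. ∎

### 4.3. Adjoint varieties of types $B_n$, $F_4$ and $G_2$

**Proposition 4.3.** *In the setting of §4.1, suppose that $\mathcal R_X=0$ and $2m=\dim Y$. Suppose also that $\mathcal B=\langle\mathcal B_0,\mathcal B_1\rangle$, where each $\mathcal B_\epsilon$ is generated by mutually orthogonal exceptional vector bundles. Then $\mathcal R_Y$ is generated by finitely many mutually orthogonal exceptional sheaves.*

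*Proof.* We begin with an argument of Samokhin (see [BKS, Theorem 2.2]). By (6), an object $F$ lies in $\mathcal R_Y$ if and only if $i_*F\in\mathcal B(-1)$. In that case there is a triangle $E_1\to i_*F\to E_0$ with $E_\epsilon\in\mathcal B_\epsilon(-1)$. Each $E_\epsilon$ is a direct sum of shifts of the bundles generating $\mathcal B_\epsilon(-1)$.

The cohomology sheaves of $i_*F$ are torsion, so they map to zero in those of $E_0$. We obtain exact sequences
$$0\to\mathcal H^{t-1}(E_0)\to\mathcal H^t(E_1)\to i_*\mathcal H^t(F)\to0 .$$
Hence $\mathcal H^t(F)\in\mathcal R_Y$ for every $t$. It follows that $\mathcal A=\mathcal R_Y\cap\mathrm{Coh}(Y)$ is closed under kernels and cokernels, and generates $\mathcal R_Y$.

For $F,F'\in\mathcal A$ and $p>0$, Lemma 4.1(a) gives
$$\mathrm{Ext}^p(F,F')\cong\mathrm{Ext}^{-p}(F',F)^\vee=0.$$
So $\mathcal A$ is a Hom-finite abelian category in which every short exact sequence splits. Each object is therefore a finite sum of simple objects. The simple objects are exceptional and mutually orthogonal. There are finitely many of them, because their Chern characters are linearly independent. ∎

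For $X=G_2/P_2$, $F_4/P_1$ and $\mathrm{OGr}(2,2n+1)$ with $n\ge3$, the pair $(m,\dim Y)$ is $(2,4)$, $(7,14)$ and $(2n-3,4n-6)$ respectively. So $2m=\dim Y$ in each case. We now check the other hypotheses.

**Type $G_2$.** By [Ku1, §6.4], (4) holds with $\mathcal R_X=0$ and with $\mathcal B$ generated by an exceptional pair of vector bundles. Take one bundle in each of $\mathcal B_0$ and $\mathcal B_1$.

**Type $F_4$.** By Smirnov [Sm], (4) holds with $\mathcal R_X=0$ and $\mathcal B=\langle\mathcal O,\mathcal E,\tilde{\mathcal T}\rangle$. Here $\mathcal E$ is the irreducible bundle of highest weight $\omega_4$, and $\tilde{\mathcal T}$ is the nonsplit extension
$$0\to\mathcal O\to\tilde{\mathcal T}\to T_X\to0.$$

The dual of $\mathcal E$ has highest weight $\omega_4-\omega_1$, so $\mathcal E^\vee\cong\mathcal E(-1)$. The bundle $\tilde{\mathcal T}$ is the descent of the tangent bundle of the punctured cone over $X$. This cone is the minimal nilpotent orbit, whose symplectic form has weight one. So $\tilde{\mathcal T}^\vee\cong\tilde{\mathcal T}(-1)$. Dualizing gives
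$$\mathrm{Hom}^\bullet(\mathcal E,\tilde{\mathcal T})\cong\mathrm{Hom}^\bullet(\tilde{\mathcal T},\mathcal E)=0.$$
Take $\mathcal B_0=\langle\mathcal O\rangle$ and $\mathcal B_1=\langle\mathcal E,\tilde{\mathcal T}\rangle$.

**Type $B_n$.** Put $\ell=m+1=2n-2$. By [Ku2, Theorem 7.1], (4) holds with $\mathcal R_X=0$ and the block
$$(\mathcal O,\ \mathcal U^\vee,\ \dots,\ S^{n-2}\mathcal U^\vee,\ \mathcal S),$$
where $\mathcal U$ is the tautological bundle and $\mathcal S$ is the spinor bundle. We shall replace these $n$ bundles by suitable twists.

Let $\mathfrak H$ be the set of all their twists. Each $E\in\mathfrak H$ is an irreducible homogeneous bundle. Let $w(E)$ be the sum of the first two coordinates of its highest weight. Thus
$$w(S^j\mathcal U^\vee)=j,\qquad w(\mathcal S)=1,\qquad w(E(1))=w(E)+2.$$

**Lemma 4.4.** *If $E\ne E'$ lie in $\mathfrak H$ and $0\le w(E)-w(E')<2\ell$, then $\mathrm{Hom}^\bullet(E,E')=0$.*

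*Proof.* First let $E,E'\in\mathfrak H$ be arbitrary. An irreducible summand of $E^\vee\otimes E'$ has highest weight $(a,b;\mu)$ with $a\ge b$ and $a+b=w(E')-w(E)$. Add $\rho=(n-\frac12,\dots,\frac12)$, and call the result $(x,y;z_1,\dots,z_{n-2})$.

By Bott's theorem, the summand is acyclic unless these coordinates have distinct nonzero absolute values. Assume that they do. We claim that $x$ and $y$ have the same sign, and that $|x|,|y|>z_j$ for all $j$. There are three cases.

- *Neither bundle is a twist of $\mathcal S$.* Then $z=(n-\frac52,\dots,\frac12)$, the numbers $x,y$ lie in $\frac12+\mathbb Z$, and $x-y\le2n-3$. So $|x|,|y|\ge n-\frac32$. Opposite signs would force $x-y\ge2n-2$.
- *Exactly one is a twist of $\mathcal S$.* Then $z=(n-2,\dots,1)$, the numbers $x,y$ are integers, and $x-y\le n-1$. So $|x|,|y|\ge n-1$, and the signs agree.
- *Both are twists of $\mathcal S$.* Then $a=b\in\mathbb Z$ and $\mu=(1,\dots,1,0,\dots,0)$. So $z$ contains all but one of $n-\frac32,\dots,\frac12$. We have $x=y+1$ and $(x,y)\ne(\frac12,-\frac12)$, so the signs agree. The numbers $|x|,|y|$ are consecutive elements of $\frac12+\mathbb Z$ not occurring in $z$, so they exceed every $z_j$.

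The claim shows that cohomology occurs only in degree $0$ or $\dim X$. In degree 0 the weight $(a,b;\mu)$ must be dominant. Then either $a+b>0$, or the weight is zero and $E=E'$. Thus $\mathrm{Hom}(E,E')\neq0$ implies $E=E'$ or $w(E')>w(E)$.

Under the hypotheses of the lemma it follows that $\mathrm{Hom}(E,E')=0$, and also that
$$\mathrm{Ext}^{\dim X}(E,E')=\mathrm{Hom}(E',E(-\ell))^\vee=0.\qquad∎$$

If $E$ precedes $E'$ in Kuznetsov's collection, then $w(E)-w(E')\le n-2<2\ell$. By Lemma 4.4, we can sort the collection by increasing $w$, exchanging only orthogonal neighbours. Its largest and smallest weights differ by less than $4\ell$.

Now remove the first term $E_0$ and append $E_0(\ell)$. By Serre duality, the result is again a full exceptional collection. Every term $E$ satisfies $w(E)-w(E_0(\ell))<2\ell$, so Lemma 4.4 lets us sort it again. The weights still differ by less than $4\ell$.

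Fix an even integer $c$ larger than all the initial weights, and repeat this operation as long as the smallest weight is less than $c$. The process ends with a full exceptional collection of $n\ell$ members of $\mathfrak H$, all with weights in $[c,c+2\ell)$. Exactly $n\ell$ members of $\mathfrak H$ have weights in this interval, so all of them occur.

Twisting by $\mathcal O(-c/2)$, we obtain (4) with $\mathcal R_X=0$ and $\mathcal B=\langle\mathcal B_0,\mathcal B_1\rangle$. Here $\mathcal B_\epsilon$ is generated by the members of $\mathfrak H$ of weight $\epsilon$, which are mutually orthogonal by Lemma 4.4. So Proposition 4.3 applies.

### 4.4. The remaining cases

For the adjoint variety of type $C_n$ and the coadjoint varieties of types $B_n$ and $G_2$, the section $Y$ is a smooth quadric. It has a full exceptional collection by Kapranov [Ka]. This also covers $B_2=C_2$.

In type $A_n$, the variety $X$ is the bundle of lines in $\Omega_{\mathbb P^n}$, and $Y$ is the divisor defined by a vector field on $\mathbb P^n$. A degenerate zero of this field would give a singular point of $Y$. So its zero scheme $Z$ is finite and reduced. By Orlov [Or, Proposition 2.10], $D(Y)$ has a semiorthogonal decomposition into $D(Z)$ and $n-1$ copies of $D(\mathbb P^n)$.

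Together with §§4.2–4.3 and Theorem B, this proves Theorem C. ∎

## 5. The monodromy group

Let $Y$ be any smooth hyperplane section of a (co)adjoint variety. Its dimension is even. Up to the sign of the form, its integral vanishing cohomology $\Lambda$ is a simply laced root lattice [BP; BBP, §3.1].

In [BBP] the monodromy group of the family of smooth hyperplane sections is bounded between the Weyl group $W(\Lambda)$ and its extension by diagram automorphisms. Equality with $W(\Lambda)$ is proved there in some types. Classical Lefschetz theory gives it in all types.

**Proposition 5.1.** *The monodromy group equals $W(\Lambda)$.*

*Proof.* The vanishing cycles span $\Lambda$ over $\mathbb Z$ and have square 2 for the positive definite form. The reflections in them generate the monodromy group [Vo, Chapters 2–3].

The set of all vanishing cycles, taken with both signs, is stable under monodromy. It is therefore a simply laced root system with root lattice $\Lambda$. Such a root system consists of all vectors of square 2 in its root lattice. So its Weyl group is $W(\Lambda)$. ∎
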